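\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\bf Lipschitz stability of the $N$-soliton solutions in the Lax hierarchy\\
of the Benjamin-Ono equation, uniformly in the amplitudes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\par
A solution of the Benjamin-Ono hierarchy which starts at $L^2$ distance $\delta$ from an $N$-soliton profile is shown to remain for all time within $8N\delta$ of one exact $N$-soliton solution, provided that $\delta$ lies below an explicit threshold. For $\delta$ of arbitrary size, it remains within $CN^8\delta$ of an exact solution with at most $N$ solitons, where $C$ is an absolute constant. The factors $8N$ and $CN^8$ do not involve the amplitudes, the phases or the flow, and neither can be lowered below $(3N/7)^{1/2}$. These results follow from a two-sided inequality between the distance to the multisolitons and a conserved functional. A linear estimate is also proved in every Sobolev space $H^s$ with $s>-1/2$.

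\head{I. INTRODUCTION}
Long internal waves in a deep stratified fluid are modeled by the Benjamin-Ono (BO) equation
\[
u_t+2uu_x+Hu_{xx}=0,\qquad Hu(x)=\frac1\pi\,{\rm p.v.}\!\int_{-\infty}^\infty\frac{u(x')}{x'-x}\,dx', \tag{1.1}
\]
for a real function $u$. Let $\Pi$ be the projection of $L^2(\R)$ onto the Hardy space $L^2_+$ of functions with nonnegative frequencies. We write $\langle f,g\rangle=\int f\bar g\,dx$, $\|f\|=\|f\|_{L^2}$, $u_+=\Pi u$, $D=-i\partial_x$ and $T_uf=\Pi(uf)$. The Lax operator, which acts in $L^2_+$, and the conservation laws of (1.1) are
\[
L_u=D-T_u,\qquad I_{n+2}=\langle L_u^nu_+,u_+\rangle\quad(n=0,1,2,\dots). \tag{1.2}
\]
We consider an arbitrary real linear combination of the flows of the hierarchy,
\[
u_t=\frac{\partial}{\partial x}\sum_{n=0}^m c_n\frac{\delta I_{n+2}}{\delta u}. \tag{1.3}
\]
Equation (1.1) is the case where $c_1=1$ and the other $c_n$ vanish.

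For $b_1>\dots>b_N>0$ and $y\in\R^N$, the $N$-soliton profile is
\[
U_{b,y}=2\Re\Bigl(i\frac{\partial}{\partial x}\ln\det F\Bigr),\qquad
F_{jk}=\Bigl(x-y_j+\frac{i}{2b_j}\Bigr)\delta_{jk}-\frac{i(1-\delta_{jk})}{b_j-b_k}. \tag{1.4}
\]
It generates the exact solution$^{1}$ $U_{b,y+tV(b)}$ of (1.3), where
\[
V_j(b)=\sum_{n=0}^m(-1)^{n+1}(n+1)c_nb_j^n. \tag{1.5}
\]
We denote by $\U_N$ the set of all profiles with at most $N$ solitons, including $0$.

A smooth solution of (1.3) on an interval $J\ni0$ is a real solution which belongs to $C^1(J;H^k)$ for every $k$. An {\it $H^s$ solution} is a function $u\in C(J;H^s)$ for which there are smooth solutions $u^{(l)}$ with $u^{(l)}(t)\to u(t)$ in $H^s$ for each $t\in J$. For (1.1) and $s>-1/2$, Killip, Laurens and Vi\c{s}an$^{2}$ proved that every real datum in $H^s$ generates such a solution with $J=\R$. We shall not need well-posedness of the higher flows.

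Let us recall what is known about stability. Orbital stability was proved for one soliton by Bennett {\it et al.}$^{3}$ and for two by Neves and Lopes.$^{4}$ Matsuno$^{1}$ treated all $N$ and the whole hierarchy. Following the variational approach of Maddocks and Sachs,$^{5}$ he showed that a combination of $I_2,\dots,I_{N+2}$ has a positive constrained second variation at $U_{b,y}$. Lan and Wang$^{6}$ obtained nonlinear stability in $H^{N/2}$, and well-separated solitons were studied in $H^{1/2}$ in Refs.~7 and 8. The strongest orbital result is due to Badreddine, Killip and Vi\c{s}an.$^{9}$ For (1.1) and fixed $b$, they prove that $\{U_{b,y}:y\in\R^N\}$ is stable in $H^s$ for $-1/2<s\le1/2$. Their proof uses concentration compactness, so it gives no rate and no information on the dependence on $b$.

A second group of works concerns the limit $t\to\pm\infty$ for (1.1). It includes asymptotic stability in moving windows$^{10}$ and soliton resolution.$^{11-13}$ Frank and Read$^{14}$ have shown that the scattering map is a homeomorphism on $L^2$, and that every $L^2$ solution splits asymptotically into radiation and the reflectionless solution with the same discrete data. These theorems do not estimate the error at finite times, when solitons and radiation overlap. For the cubic Schr\"odinger equation, estimates which are linear in the perturbation and uniform in time have been derived by B\"acklund transformations.$^{15,16}$

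Here we prove such an estimate for the BO hierarchy, with a constant which in $L^2$ depends on $N$ alone. Let $-b_1(u)<-b_2(u)<\cdots$ be the negative eigenvalues of $L_u$, with $b_j(u)=0$ if there are fewer than $j$ of them. Each eigenvalue carries a real phase $y_j(u)$, defined in (2.6) below. If $b_n(u)>0$, we let $U_n[u]$ be the profile (1.4) built from the first $n$ pairs $(b_j(u),y_j(u))$, and we put $U_0[u]=0$. Our Lyapunov functional is
\[
\Delta_N(u)=\|u\|^2-4\pi\sum_{j=1}^Nb_j(u). \tag{1.6}
\]

\stmt{Theorem 1}{\it There is an absolute constant $C$ such that the following holds for all $N\ge1$ and all real $u\in L^2$.

{\rm(a)} For some $n\le N$, determined by $\Delta_N(u)$ and the $b_j(u)$ alone,
\[
\Delta_N(u)^{1/2}\le\dist_{L^2}(u,\U_N)\le\|u-U_n[u]\|\le CN^8\Delta_N(u)^{1/2}. \tag{1.7}
\]

{\rm(b)} If $b_N(u)>0$ and $100N^2\Delta_N(u)\le b_N(u)$, then}
\[
\|u-U_N[u]\|\le8N\Delta_N(u)^{1/2}. \tag{1.8}
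\]

\stmt{Theorem 2}{\it Let $u$ be an $L^2$ solution of {\rm(1.3)}, let $U^0\in\U_N$ and put $\delta=\|u(0)-U^0\|$.

{\rm(a)} Whatever the size of $\delta$, there is an exact solution $U(t)\in\U_N$ of {\rm(1.3)} such that
\[
\sup_{t\in J}\|u(t)-U(t)\|\le CN^8\delta. \tag{1.9}
\]

{\rm(b)} Suppose that $U^0=U_{b^0,y^0}$ has $N$ solitons and that $\delta\le(b^0_N)^{1/2}/(11N)$. Then $b_N(u(0))>0$, and with $b_j=b_j(u(0))$, $y_j=y_j(u(0))$,}
\[
\sup_{t\in J}\|u(t)-U_{b,y+tV(b)}\|\le8N\delta. \tag{1.10}
\]

\stmt{Theorem 3}{\it Let $s>-1/2$ and $b_1^0>\dots>b_N^0>0$. There are $\delta_0,C_0>0$, depending only on $s$ and $b^0$, with the following property. Let $u$ be an $H^s$ solution of {\rm(1.3)} with $\delta=\|u(0)-U_{b^0,y^0}\|_{H^s}\le\delta_0$ for some $y^0$. Then the data $b,y\in\R^N$ of $u(0)$ satisfy $|b-b^0|\le C_0\delta$, and for all $t\in J$}
\[
\|u(t)-U_{b,y+tV(b)}\|_{H^s}+\|u(t)-U_{b^0,y+tV(b)}\|_{H^s}\le C_0\delta. \tag{1.11}
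\]

\stmt{Theorem 4}{\it In Theorem~1, and in Theorem~2 for the flow {\rm(1.1)}, neither $CN^8$ nor $8N$ can be replaced by a number smaller than $(3N/7)^{1/2}$. This remains true if one estimates only the distance to $\U_N$.}
\medskip

The bound on the second term of (1.11) implies the theorem of Ref.~9, with a linear rate and for all the flows (1.3). The bound on the first term says more than orbital stability, because one exact solution serves for all time and no modulation is needed. In Theorem~2 the amplitudes may be arbitrarily close to one another or of arbitrarily different sizes.

The proof starts from the linear algebraic system for the bound states of a multisoliton, Eq.~(2.13) of Ref.~1. For a general potential this system has a source term, as in the inverse scattering equations of Fokas and Ablowitz.$^{17}$ We solve it to obtain an exact formula for $u-U_n[u]$. The main new step is to estimate this formula without reference to the amplitudes, by means of a maximum-norm inequality for $L_U$ which has the same constant for every multisoliton $U$.

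Section II collects the spectral theory, and Sec.~III proves Theorems 1--3. Appendix A derives the evolution of the spectral data. Appendix B proves Theorem~4.

\head{II. BACKGROUND RESULTS ON THE LAX OPERATOR}
\head{A. Eigenvalue problem}
Let $s>-1/2$, and let $u\in H^s$ be real with $\|u\|_{H^s}\le M$. The operator $L=L_u$ is self-adjoint and bounded below, with form domain $H^{1/2}_+$ and essential spectrum $[0,\infty)$ (Ref.~2, Proposition 3.2). With $\alpha=\min\{1/2,(2s+1)/4\}$, the Sobolev product rule gives
\[
\|wf\|_{H^\sigma}\le C\|w\|_{H^s}\|f\|_{H^{\sigma+1-\alpha}}\qquad(-1/2\le\sigma\le s). \tag{2.1}
\]
Hence there is $\kappa=\kappa(s,M)$ such that $L+\kappa\ge1$ and
\[
\|(L+\kappa)^\sigma f\|\asymp\|f\|_{H^\sigma}\qquad(\sigma=s,\ s+1), \tag{2.2}
\]
with constants depending only on $s$ and $M$. Indeed, for large $\kappa$, (2.1) with $\sigma=-1/2$ makes the forms of $L+\kappa$ and $D+\kappa$ comparable. Interpolation and duality give the equivalence for $|\sigma|\le1/2$. One then raises $\sigma$ in unit steps, since (2.1) makes $L+\kappa:H^{\sigma+1}_+\to H^\sigma_+$ an isomorphism for large $\kappa$.

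For $z$ in a bounded set, (2.2) yields
\[
\|(L-z)^{-1}\|_{H^s_+\to H^{s+1}_+}\le C/\dist(z,\operatorname{spec}L). \tag{2.3}
\]
By (2.1) and a Neumann series, the resolvent depends smoothly on $u\in H^s$ in this norm. So do simple negative eigenvalues, their projections and their reduced resolvents.

We put $\hat f(\xi)=\int fe^{-i\xi x}dx$ and write $\hat f(0)$ for $\hat f(0+)$. Let $G$ be the closed operator $\widehat{Gf}=i\,d\hat f/d\xi$ on $\{f\in L^2_+:\hat f\in H^1(0,\infty)\}$. It satisfies
\[
Gf=xf-\frac{i}{2\pi}\hat f(0),\qquad\Im\langle Gf,f\rangle=-\frac{|\hat f(0)|^2}{4\pi}. \tag{2.4}
\]
The identities in the next lemma originate with Wu$^{18}$ and were extended to rough potentials in Refs.~9 and 10. We include the difference-quotient proof in the form that we need.

\stmt{Lemma 1}{\it Every negative eigenvalue $-b_j$ of $L$ is simple and has an eigenfunction $\Phi_j\in H^{s+1}_+$ with $\hat\Phi_j(0)=2\pi$. It lies in the domain of $G$, $G\Phi_j\in H^{s+1}_+$, and}
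\[
\|\Phi_j\|^2=\langle u_+,\Phi_j\rangle=2\pi b_j,\qquad(L+b_j)G\Phi_j=i(u_+-\Phi_j). \tag{2.5}
\]
\pf Let $L\Phi=-b\Phi$ with $b>0$ and $\Phi\ne0$. By (2.2), $\Phi\in H^{s+1}\subset H^{-s}$. Thus $(\xi+b)\hat\Phi(\xi)=\langle e^{-i\xi x}\Phi,u\rangle$ is continuous for $\xi\ge0$, and $b\hat\Phi(0)=\langle\Phi,u_+\rangle$.

For $\eta>0$ put $S_\eta f=\Pi(e^{-i\eta x}f)$ and $w_\eta=(S_\eta\Phi-\Phi)/\eta$. From $(L+\eta)S_\eta f-S_\eta Lf=\Pi\bigl(u\,(1-\Pi)(e^{-i\eta x}f)\bigr)$ we get
\[
(L+b)w_\eta=-S_\eta\Phi+\frac1{2\pi\eta}\int_0^\eta\hat\Phi(\xi)\,\Pi(e^{i(\xi-\eta)x}u)\,d\xi\ \longrightarrow\ -\Phi+\frac{\hat\Phi(0)}{2\pi}u_+
\]
in $H^s$ as $\eta\to0$. Pairing with $\Phi$ gives $2\pi\|\Phi\|^2=\hat\Phi(0)\langle u_+,\Phi\rangle=b|\hat\Phi(0)|^2$. So no eigenfunction has $\hat\Phi(0)=0$, which proves simplicity and the first part of (2.5).

The same limit shows that the component of $w_\eta$ orthogonal to $\Phi$ converges in $H^{s+1}$. Choose $\chi$ with $\hat\chi\in C_c^\infty(0,\infty)$ and $\langle\Phi,\chi\rangle\ne0$. Since $\langle w_\eta,\chi\rangle$ converges, the component along $\Phi$ converges too. Therefore $G\Phi=i\lim w_\eta$ exists in $H^{s+1}$, and the rest of (2.5) follows. \qed

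As in Refs.~10, 11 and 19, we define the phase $y_j$ by
\[
\langle G\Phi_j,\Phi_j\rangle=\Bigl(y_j-\frac{i}{2b_j}\Bigr)\|\Phi_j\|^2. \tag{2.6}
\]
It is real by (2.4) and (2.5). According to (2.5), $\Phi_j$ is the projection of $u_+$ onto the $j$th eigenspace, and
\[
x\Phi_j-i=G\Phi_j=\Bigl(y_j-\frac i{2b_j}\Bigr)\Phi_j+i(L+b_j)^{-1}(u_+-\Phi_j), \tag{2.7}
\]
where the inverse is the reduced resolvent. Pairing (2.7) with a fixed $\chi$ as above, and using $\langle G\Phi_j,\chi\rangle=\langle\Phi_j,x\chi\rangle$, we see that $y_j$ depends smoothly on $u\in H^s$. By (2.7), so does $G\Phi_j$.

\head{B. Multisoliton potentials}
We use the following results of Sun.$^{19}$ The profiles (1.4) with $n$ solitons are exactly the functions
\[
U=\sum_{k=1}^n\frac{2|\Im z_k|}{|x-z_k|^2},\qquad\Im z_k<0, \tag{2.8}
\]
where the $z_k$ need not be distinct. For $U=U_{b,y}$, the negative eigenvalues of $L_U$ are $-b_1,\dots,-b_n$. Their eigenfunctions span
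\[
K=(\theta L^2_+)^\perp,\qquad\theta=\prod_{k=1}^n\frac{x-\bar z_k}{x-z_k},
\]
and $U_+=\sum_ki/(x-z_k)$ belongs to $K$.

By (2.8), $U\ge0$ and $\int U\,dx=2\pi n$. Since $U\theta=D\theta$ is bounded and analytic in the upper half-plane,
\[
L_U(\theta f)=\theta Df\qquad(f\in H^1_+). \tag{2.9}
\]

\head{C. Conservation laws}
The spectral measure $\nu$ of $u_+$ is defined by $\langle(L-z)^{-1}u_+,u_+\rangle=\int(\lambda-z)^{-1}d\nu(\lambda)$. By (2.5), its restriction to $\lambda<0$ consists of the masses $2\pi b_j$ at the points $-b_j$.

\stmt{Lemma 2}{\it Along an $H^s$ solution of {\rm(1.3)} with $s>-1/2$, the measure $\nu$ and the $b_j$ are constant, and $y_j(t)=y_j(0)+tV_j(b)$. In particular, $U_n[u(t)]$ is an exact solution of {\rm(1.3)} whenever it is defined at $t=0$.}
\medskip

For (1.1) this is the familiar evolution of the scattering data.$^{14,17}$ Appendix A gives a proof for (1.3).

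For the rest of this subsection let $u\in L^2$. If $b_n>0$, (2.5) gives
\[
\Delta_n(u)=2\Bigl\|u_+-\sum_{j=1}^n\Phi_j\Bigr\|^2. \tag{2.10}
\]
Hence $\Delta_n\ge0$ for every $n$, and $\Delta_n$ vanishes on $\U_n$. It is conserved by Lemma~2, since $\|u\|^2=2\nu(\R)$.

\stmt{Lemma 3}{\it For real $u,v\in L^2$ and $n\ge0$,
\[
|\Delta_n(u)^{1/2}-\Delta_n(v)^{1/2}|\le\|u-v\|. \tag{2.11}
\]
If $b_n(u)>0$ and $h\in H^1_+$ is orthogonal to $\Phi_1,\dots,\Phi_n$, then, with an absolute constant $C$,}
\[
\|h\|_{L^4}^4\le C\bigl(\Delta_n(u)\|h\|^4+\|h\|^3\|L_uh\|\bigr). \tag{2.12}
\]
\pf We use the duality argument familiar from Lieb-Thirring inequalities. Let $P$ project onto the span of at most $n$ orthonormal functions $e_k\in H^1_+$, and let $\rho_P=\sum|e_k|^2$. Completing the square gives
\[
\|u\|^2+4\pi\tr(PL_u)=\|u-2\pi\rho_P\|^2+E(P), \tag{2.13}
\]
where $E(P)=4\pi\tr(PD)-4\pi^2\|\rho_P\|^2$. By the min-max principle, $\Delta_n(u)$ is the minimum of (2.13) over $P$. The choice $u=2\pi\rho_P$ shows that $E(P)\ge\Delta_n(2\pi\rho_P)\ge0$. Thus $\Delta_n^{1/2}$ is an infimum of $1$-Lipschitz functions, which proves (2.11).

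For (2.12) let $\|h\|=1$. Apply (2.13) to the projection $P$ onto the span of $\Phi_1,\dots,\Phi_n$, and then to the projection obtained by adjoining $h$. This gives
\[
\|u-2\pi\rho_P\|^2\le\Delta_n(u),\qquad\bigl\|u-2\pi\rho_P-2\pi|h|^2\bigr\|^2\le\Delta_n(u)+4\pi\langle L_uh,h\rangle.
\]
The triangle inequality now yields (2.12). \qed

\head{III. LIPSCHITZ STABILITY}
\head{A. Exact formula for the remainder}
Let $u\in H^s$, $s>-1/2$, and suppose that $b_n(u)>0$. Let $U=U_n[u]$, let $F$ be its matrix (1.4), and let $e=(1,\dots,1)^T$. We define
\[
r=u_+-\sum_{j=1}^n\Phi_j,\qquad h_j=(L_u+b_j)^{-1}r,\qquad g=i(F^T)^{-1}e. \tag{3.1}
\]
Here $L_u+b_j$ is inverted on the orthogonal complement of $\Phi_1,\dots,\Phi_n$.

\stmt{Lemma 4}{\it We have}
\[
F\Phi=i(e+h),\qquad u_+-U_+=r+\sum_{j=1}^ng_jh_j,\qquad\sum_{j=1}^n\frac{|g_j|^2}{b_j}=U. \tag{3.2}
\]
\pf Inserting $u_+-\Phi_j=\sum_{k\ne j}\Phi_k+r$ into (2.7) gives the first identity.

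The off-diagonal part of $F$ is Hermitian, so for real $x$
\[
\Im F:=(F-F^*)/2i=\operatorname{diag}\bigl(1/(2b_j)\bigr). \tag{3.3}
\]
For $\Im x>0$ the imaginary part is larger still. Hence $\det F$ has no zeros in $\Im x\ge0$, and $U_+=i\partial_x\ln\det F=i\tr F^{-1}$. With $B=\operatorname{diag}(b_j)$ we have $[B,F]=i(1-ee^T)$. Since $\tr(F^{-1}[B,F])=0$, it follows that
\[
U_+=ie^TF^{-1}e=\sum_jg_j.
\]
Thus $\sum_j\Phi_j=ie^TF^{-1}(e+h)=U_++\sum_jg_jh_j$, which is the second identity. The third is the imaginary part of $g^*F^Tg=i\sum_j\bar g_j$. \qed

Now let $u\in L^2$, and put
\[
d=\|u-U\|,\qquad\varepsilon=\|r\|=(\Delta_n/2)^{1/2},\qquad\tau=\frac{b_n}{b_n-b_{n+1}}.
\]
By (3.2) and the Cauchy-Schwarz inequality, $|\sum g_jh_j|^2\le U\sum b_j|h_j|^2$. Since $\int U\,dx=2\pi n$,
\[
\frac d{\sqrt2}\le\varepsilon+\Bigl(2\pi n\sum_{j=1}^nb_j\|h_j\|_{L^\infty}^2\Bigr)^{1/2}. \tag{3.4}
\]
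On the complement of $\Phi_1,\dots,\Phi_n$ we have $L_u\ge-b_{n+1}$, so the spectral theorem gives
\[
\|h_j\|\le\tau\varepsilon/b_j,\qquad\|L_uh_j\|\le\tau\varepsilon. \tag{3.5}
\]
It remains to pass from (3.5) to the maximum norm with a constant that does not involve the size of $U$.

\head{B. Estimates in the maximum norm}
\stmt{Lemma 5}{\it For every multisoliton profile $U$ and every $f\in H^1_+$,}
\[
\|f\|_{L^\infty}^2\le\frac4\pi\|f\|\,\|L_Uf\|. \tag{3.6}
\]
\pf Let $\Psi_j$ be the eigenfunctions of $L_U$, normalized as in Lemma~1. For the potential $U$ we have $r=0$, so Lemma~4 gives $F\Psi=ie$, with $F$ formed from the spectral data of $U$.

Fix $\mu>0$, and put $p_j=(\mu+b_j)^{-1}$ and $Z=\sum p_j\Psi_j$. Multiply the $j$th equation by $2p_j\bar\Psi_j$, sum over $j$ and take the imaginary part. Because $(p_j-p_k)/(b_j-b_k)=-p_jp_k$, the result is
\[
2\Re Z=\sum_j\frac{p_j}{b_j}|\Psi_j|^2+|Z|^2-\sum_jp_j^2|\Psi_j|^2.
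\]
Equivalently,
\[
\mu\sum_j\frac{|\Psi_j(x)|^2}{b_j(\mu+b_j)^2}=1-|1-Z(x)|^2\le1. \tag{3.7}
\]

Write $f=\sum_ja_j(2\pi b_j)^{-1/2}\Psi_j+\theta f_1$ with $f_1\in H^1_+$. By (3.7), the sum is bounded pointwise by $(2\pi\mu)^{-1/2}\bigl(\sum(\mu+b_j)^2|a_j|^2\bigr)^{1/2}$. By Fourier inversion, $|\theta f_1|\le(2\pi\mu)^{-1/2}\|(D+\mu)f_1\|$. In view of (2.9),
\[
\|f\|_{L^\infty}^2\le\frac1{\pi\mu}\bigl\|(|L_U|+\mu)f\bigr\|^2\le\frac1{\pi\mu}\bigl(\|L_Uf\|+\mu\|f\|\bigr)^2.
\]
Minimizing over $\mu$ gives (3.6). \qed

\stmt{Lemma 6}{\it Let $U$ be a multisoliton profile, let $u\in L^2$ be real and let $d=\|u-U\|$. For $f\in H^1_+$, with an absolute constant $C$,}
\begin{align*}
\|f\|_{L^\infty}^2&\le\frac8\pi\|f\|\,\|L_uf\|+\frac{16}{\pi^2}d^2\|f\|^2, \tag{3.8}\\
\|f\|_{L^\infty}^2&\le C\|f\|\,\|L_uf\|+Cd^{4/3}\|f\|^{2/3}\|f\|_{L^4}^{4/3}. \tag{3.9}
\end{align*}
\pf We have $L_Uf=L_uf+\Pi((u-U)f)$. Hence $\|L_Uf\|\le\|L_uf\|+d\|f\|_{L^\infty}$, and (3.8) follows from (3.6) and Young's inequality.

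For (3.9), fix $\mu>0$ and put $\mu_l=2^l\mu$. Let $Q_0$ be the spectral projection for $|L_U|\le\mu$, and for $l\ge1$ let $Q_l$ be that for $\mu_{l-1}<|L_U|\le\mu_l$. By (3.6), $Q_l$ maps $L^2_+$ to $L^\infty$ with norm at most $C\mu_l^{1/2}$, and therefore to $L^4$ with norm at most $C\mu_l^{1/4}$. By duality, $Q_l\Pi$ maps $L^{4/3}$ to $L^2$ with norm at most $C\mu_l^{1/4}$. Since $\|(u-U)f\|_{L^{4/3}}\le d\|f\|_{L^4}$, we obtain for $l\ge1$
\[
\|Q_lf\|_{L^\infty}\le C\mu_l^{-1/2}\|Q_lL_Uf\|\le C\mu_l^{-1/2}\|L_uf\|+C\mu_l^{-1/4}d\|f\|_{L^4}.
\]
Summing over $l$ and adding the term $l=0$ gives
\[
\|f\|_{L^\infty}\le C\bigl(\mu^{1/2}\|f\|+\mu^{-1/2}\|L_uf\|+\mu^{-1/4}d\|f\|_{L^4}\bigr).
\]
Now take $\mu=\|L_uf\|/\|f\|+(d\|f\|_{L^4}/\|f\|)^{4/3}$. \qed

The power of $d$ in (3.9) is less than $2$. This is what allows us to dispense with a smallness assumption.

\head{C. Stability in $L^2$}
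In this subsection $C$ denotes absolute constants and $\Delta=\Delta_N(u)$. Since $\Delta_{N+1}\ge0$,
\[
b_{N+1}\le\Delta/(4\pi). \tag{3.10}
\]

\noindent{\it Proof of Theorem 1(b).} Take $n=N$. The hypothesis and (3.10) give $b_{N+1}\le b_N/(400\pi)$, so $\tau\le1.001$. By (3.5) and (3.8),
\[
b_j\|h_j\|_{L^\infty}^2\le\tau^2\varepsilon^2\Bigl(\frac8\pi+\frac{16d^2}{\pi^2b_N}\Bigr).
\]
We insert this into (3.4) and use $2\varepsilon^2=\Delta$ to find
\[
d\le(1+4\tau N)\Delta^{1/2}+\tau\Bigl(\frac{32N^2\Delta}{\pi b_N}\Bigr)^{1/2}d\le5.01\,N\Delta^{1/2}+0.32\,d.
\]
As $d$ is finite, (1.8) follows. \qed

\noindent{\it Proof of Theorem 1(a).} The first inequality in (1.7) follows from (2.11), because $\Delta_N=0$ on $\U_N$. The second is trivial. We prove the third.

If $\Delta=0$, let $n$ be the number of nonzero terms among $b_1,\dots,b_N$. Then $r=0$, and $u=U_n[u]$ by (3.2).

Let $\Delta>0$. By (3.10), the interval $[\Delta,2\Delta]$ contains at most $N$ of the $b_j$. It therefore contains an open interval of length $\Delta/(N+1)$ which is free of them. Take the leftmost such interval, and let $n\le N$ be the number of $b_j$ to its right. Then $b_{n+1}\le2\Delta$, so
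\[
\Delta_n=\Delta+4\pi\sum_{n<j\le N}b_j\le(1+8\pi N)\Delta. \tag{3.11}
\]
If $n=0$, then $\|u-U_0[u]\|^2=\Delta_0$ and we are done.

Otherwise $b_n\ge\Delta$ and $\tau\le2N+3$, and consequently $\tau^2\varepsilon^2\le CN^3\Delta$. For $j\le n$, (2.12), (3.5) and (3.11) give $\|h_j\|_{L^4}^4\le CN\tau^4\varepsilon^4b_j^{-3}$. Then (3.9) yields
\[
b_j\|h_j\|_{L^\infty}^2\le C\tau^2\varepsilon^2\Bigl(1+N^{1/3}\bigl(d^2/b_j\bigr)^{2/3}\Bigr).
\]
By (3.4), the finite number $X=d^2/\Delta$ satisfies
\[
X\le CN^5\bigl(1+N^{1/3}X^{2/3}\bigr).
\]
Hence $X\le CN^{16}$, as required. \qed

\noindent{\it Proof of Theorem 2.} By Lemma~2 and (2.11), the numbers $b_j(u(t))$ and $\Delta_N(u(t))\le\delta^2$ do not depend on $t$. The same is then true of the index $n$ in Theorem~1(a). So $U(t)=U_n[u(t)]$ is an exact solution, and it satisfies (1.9).

Under the hypotheses of (b), $\Delta_{N-1}(U^0)=4\pi b_N^0$. By (2.11),
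\[
4\pi b_N=\Delta_{N-1}(u(0))-\Delta_N(u(0))\ge\bigl((4\pi b_N^0)^{1/2}-\delta\bigr)^2-\delta^2\ge0.94\cdot4\pi b_N^0.
\]
Thus $100N^2\Delta_N\le(100/121)b_N^0\le b_N$. Theorem~1(b) applies at every time, and together with Lemma~2 it gives (1.10). \qed

\head{D. Stability in $H^s$}
We now prove Theorem~3. In this subsection constants depend only on $s$ and $b^0$.

{\it Step 1: bounds uniform in the phases.} Let $\mathcal B$ be a closed ball centered at $b^0$ and contained in $\{b_1>\dots>b_N>0\}$. For real $x$, (3.3) shows that the operator norm of $F^{-1}$ is at most $2b_1$, and that
\[
U_{b,y}=-2\Im\tr F^{-1}=2\tr\bigl(F^{-1}(\Im F)(F^{-1})^*\bigr)\ge b_1^{-1}\sum_{j,k}|(F^{-1})_{jk}|^2.
\]
We also have $\int U_{b,y}\,dx=2\pi N$ and $\partial_xF^{-1}=-F^{-2}$. So for every $k$ the entries of $F^{-1}$ are bounded in $H^k\cap W^{k,\infty}$, uniformly for $b\in\mathcal B$ and $y\in\R^N$. Hence the $g_j$ are uniformly bounded multipliers on $H^s$, and
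\[
M=1+\sup_{b\in\mathcal B,\,y\in\R^N}\|U_{b,y}\|_{H^s}<\infty.
\]
Moreover $\partial_{b_j}F^{-1}=-F^{-1}(\partial_{b_j}F)F^{-1}$, and $\partial_{b_j}F$ does not depend on $x$ or $y$. Therefore
\[
\|U_{b,y}-U_{b^0,y}\|_{H^s}\le C|b-b^0|\qquad(b\in\mathcal B,\ y\in\R^N). \tag{3.12}
\]
We fix $\kappa=\kappa(s,M)$ as in (2.2).

{\it Step 2: the initial time.} Let $U^0=U_{b^0,y^0}$, and let $3\omega$ be the smallest distance between two of the numbers $b_1^0,\dots,b_N^0,0$. We apply (2.3) to $L_{U^0}$ and expand the resolvent of $L_{u(0)}$ in a Neumann series, using (2.1). For small $\delta_0$ this shows that the spectrum of $L_{u(0)}$ lies within $C\delta$ of $\{-b_1^0,\dots,-b_N^0\}\cup[0,\infty)$. It also shows that on the circles $|z+b_j^0|=\omega$ the two resolvents differ by at most $C\delta$ as operators on $H^s_+$. Each circle therefore encloses exactly one eigenvalue of $L_{u(0)}$, and
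\[
|b-b^0|\le C\delta,\qquad b\in\mathcal B,\qquad b_N-b_{N+1}\ge\omega.
\]
Let $P$ and $P^0$ be the projections onto the first $N$ eigenfunctions of $L_{u(0)}$ and $L_{U^0}$. They are bounded on $H^s_+$ and differ there by at most $C\delta$. Since $P^0U^0_+=U^0_+$,
\[
r(0)=(1-P)(u(0)-U^0)_++(P^0-P)U^0_+,
\]
and so $\|r(0)\|_{H^s}\le C\delta$.

{\it Step 3: arbitrary times.} Suppose that $\|u(t)\|_{H^s}\le M$ at some time $t$. By (2.2) and Lemma~2,
\[
\|r(t)\|_{H^s}^2\asymp\int_{\lambda>-b_N}(\lambda+\kappa)^{2s}d\nu(\lambda)\asymp\|r(0)\|_{H^s}^2\le C\delta^2.
\]
The gap $b_N-b_{N+1}\ge\omega$ and (2.2) give $\|h_j(t)\|_{H^s}\le C\delta$. Then (3.2) and Step~1 yield
\[
\|u(t)-U_N[u(t)]\|_{H^s}\le C\delta. \tag{3.13}
\]
For small $\delta_0$ this implies $\|u(t)\|_{H^s}\le M-1/2$. The assumption $\|u(t)\|_{H^s}\le M$ holds at $t=0$, so by continuity it holds on all of $J$. Finally $U_N[u(t)]=U_{b,y+tV(b)}$ by Lemma~2, and (1.11) follows from (3.12) and (3.13). \qed

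\head{E. Remarks}
The polynomial dependence on $N$ in (1.9) also gives information about infinitely many solitons.$^{12}$ Suppose that $\dist_{L^2}(U^\infty,\U_N)=O(N^{-p})$ with $p>8$. An example is an infinite sum of the form (2.8) with $\sum_{k>N}|\Im z_k|^{-1/2}=O(N^{-p})$. If $\|u(0)-U^\infty\|=\delta\in(0,1]$, we apply (1.9) with $N=\lceil\delta^{-1/p}\rceil$. It follows that $u(t)$ stays within $O(\delta^{1-8/p})$ of an exact multisoliton solution for all time.

The optimal dependence on $N$ is not determined here. By Theorem~4, the best constant in (1.8) and (1.10) lies between $(3N/7)^{1/2}$ and $8N$, and we have not tried to minimize the exponent in (1.7). For $s\ne0$ we make no claim of uniformity in the amplitudes.

\head{APPENDIX A: TIME EVOLUTION OF THE SPECTRAL DATA}
We prove Lemma~2. By Sec.~II\,A, the quantities $\langle(L-z)^{-1}u_+,u_+\rangle$, $b_j$ and $y_j$ are continuous in $u\in H^s$. It is therefore enough to treat smooth solutions. Lax pairs for the hierarchy are known,$^{2,20}$ and we derive the one that we use.

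Let $H^\infty=\bigcap_kH^k$. We extend $\Pi$ to $\mathbb C\oplus H^\infty$ by $\Pi1=1$, so that $L1=-u_+$, and we put $\Pi_-=1-\Pi$. For $f,g\in\mathbb C\oplus H^\infty_+$, let $\Gamma(f,g)=T_{f\bar g}-T_fT_{\bar g}$. This operator vanishes if $f=1$ or $g=1$.

For $h\in\mathbb C\oplus H^\infty_+$, the Leibniz rule gives
\[
[T_fT_{\bar g},L]h=-(Df)\Pi(\bar gh)+f\,\Pi(\overline{Dg}\,h)-f\,\Pi(u\bar gh)+\Pi\bigl(uf\,\Pi(\bar gh)\bigr).
\]
We substitute $Df=Lf+\Pi(uf)$ and $\overline{Dg}=\overline{Lg}+\Pi_-(u\bar g)$. Since $\Pi$ annihilates the product of two functions in the range of $\Pi_-$, the right-hand side becomes $(-T_{Lf}T_{\bar g}+T_fT_{\overline{Lg}}+T_q)h$, where
\[
q=\bar g\,\Pi_-(uf)-f\,\Pi(u\bar g)=\bar gLf-f\overline{Lg}-D(f\bar g).
\]
Hence
\[
[T_fT_{\bar g},L]=-T_{D(f\bar g)}+\Gamma(Lf,g)-\Gamma(f,Lg). \tag{A1}
\]

Put $f_k=L^k1$, so that $f_0=1$ and $f_k=-L^{k-1}u_+$ for $k\ge1$. Differentiation of (1.2) gives $\delta I_{n+2}/\delta u=-\sum_{k=0}^{n+1}f_k\bar f_{n+1-k}$. We define
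\[
A_n=\sum_{k=0}^{n+1}T_{f_k}T_{\bar f_{n+1-k}},\qquad A=\sum_nc_nA_n,\qquad Y=\sum_nc_nL^{n+1}.
\]
The operator $A$ is bounded and self-adjoint on $L^2_+$. When (A1) is summed over $k$, the terms $\Gamma$ telescope to $\Gamma(f_{n+2},1)-\Gamma(1,f_{n+2})=0$. Thus (1.3) gives $[A,L]=-iT_{u_t}$. We apply this identity also to the function $1$, for which $A_n1=f_{n+1}$, and obtain
\[
L_t=-i[A,L],\qquad\partial_tu_+=-iAu_++iYu_+. \tag{A2}
\]
As $Y$ is symmetric and commutes with $L$, (A2) implies that $\langle(L-z)^{-1}u_+,u_+\rangle$ is constant. So $\nu$ and the $b_j$ are constant.

Let $\Phi=\Phi_j$ and $\lambda=-b_j$. Since $\Phi$ is a spectral projection of $u_+$, (A2) gives $\Phi_t=-iA\Phi+iY\Phi$, and $Y\Phi$ is a real multiple of $\Phi$. By Sec.~II\,A, $G\Phi$ is differentiable in $t$, and $(G\Phi)_t=G\Phi_t$ because $G$ is closed. Therefore
\[
2\pi b_j\frac{dy_j}{dt}=\frac d{dt}\langle G\Phi,\Phi\rangle=-i\langle[G,A]\Phi,\Phi\rangle. \tag{A3}
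\]
For $f\in H^\infty$ and $h$ in the domain of $G$, differentiation of $\hat f*\hat h$ shows that $[G,T_f]h=(i/2\pi)\hat h(0)\Pi f$. In particular, $G$ commutes with every $T_{\bar f_l}$. By (2.5), $\langle f_k,\Phi\rangle=2\pi\lambda^k$ for $k\ge1$, and the Fourier transform of $T_{\bar f_l}\Phi$ at $0$ equals $2\pi\lambda^l$ for $l\ge0$. Consequently
\[
\langle[G,A_n]\Phi,\Phi\rangle=\frac i{2\pi}\sum_{k=1}^{n+1}2\pi\lambda^{n+1-k}\cdot2\pi\lambda^k=2\pi i(n+1)\lambda^{n+1}.
\]
With (A3), this gives $dy_j/dt=V_j(b)$. \qed

\head{APPENDIX B: LOWER BOUND FOR THE STABILITY CONSTANT}
We prove Theorem~4 by perturbing the profile whose $N$ poles all lie at $-i$. Put
\[
U=\frac{2N}{1+x^2},\quad\zeta=\frac{x-i}{x+i},\quad\theta=\zeta^N,\quad w=\frac{\zeta^2}{x+i},\quad a=\theta w,\quad v=U(a+\bar a),
\]
and let $u_\eta=U+\eta v$ with $\eta>0$ small. Then $v_+=Ua=2N\zeta^{N+1}(x+i)^{-3}$. Since $\int(1+x^2)^{-3}dx=3\pi/8$,
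\[
\|v\|^2=2\int U^2|w|^2dx=3\pi N^2. \tag{B1}
\]
Below, $N$ is fixed and $\eta\to0$.

{\it The distance.} Choose $U_\eta\in\U_N$ with $\|u_\eta-U_\eta\|\le\dist_{L^2}(u_\eta,\U_N)+\eta^2$. Then $\|U_\eta-U\|=O(\eta)$. The terms in the representation (2.8) of $U_\eta$ are positive and have squared norms $2\pi/|\Im z_k|$, so the poles stay away from the real axis. A pole which escapes to infinity contributes a term that tends weakly to zero. Since $U_\eta\to U$, there must be $N$ poles, and all of them tend to $-i$.

Thus $\Pi U_\eta=iq_\eta'/q_\eta$, where the monic polynomial $q_\eta$ tends to $q=(x+i)^N$. The differential of the map $q\mapsto iq'/q$ is $\dot q\mapsto i(\dot q/q)'$, with $\deg\dot q<N$. It is injective, and its range is spanned by $(x+i)^{-k}$, $2\le k\le N+1$. Hence $q_\eta-q=O(\eta)$, and $\Pi(U_\eta-U)$ lies within $O(\eta^2)$ of this range. The range is orthogonal to $\zeta^{N+1}L^2_+$, which contains $v_+$. It follows that
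\[
\dist_{L^2}(u_\eta,\U_N)^2=3\pi N^2\eta^2+O(\eta^3). \tag{B2}
\]

{\it The functional.} Let $\psi_j$ be orthonormal eigenfunctions of $L_U$ which span $K$, with eigenvalues $\lambda_j$. Another orthonormal basis of $K$ is $\pi^{-1/2}\zeta^k/(x+i)$, $0\le k<N$. Therefore
\[
\sum_j|\psi_j|^2=\frac U{2\pi},\qquad\sum_j\psi_j(i)\overline{\psi_j(x)}=\frac{-i}{2\pi(x-i)}. \tag{B3}
\]
We bound $\Delta_N(u_\eta)$ from above by the left-hand side of (2.13), with $P$ the projection onto the span of the functions $(1+\eta a)\psi_j$. Since $a\psi_j\in\theta L^2_+$, their Gram matrix is $\delta_{jk}+\eta^2\langle a\psi_j,a\psi_k\rangle$. Expansion in $\eta$ gives
\[
4\pi\tr(PL_{u_\eta})=-\|U\|^2-2\eta\langle U,v\rangle+\eta^2\bigl(4\pi\Sigma-2\|v\|^2\bigr)+O(\eta^3),
\]
where $\Sigma=\sum_j\langle(L_U-\lambda_j)a\psi_j,a\psi_j\rangle$. By (2.9) and the eigenvalue equation,
\[
\Sigma=\sum_j\int\Bigl(|\psi_j|^2\,\bar wDw+|w|^2\,\bar\psi_j\,\Pi(U\psi_j)\Bigr)dx.
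\]
Here $\Pi(U\psi_j)=U\psi_j+iN\psi_j(i)/(x-i)$ and $\bar wDw=(5+ix)(1+x^2)^{-2}$. Using (B1) and (B3), we find
\begin{align*}
4\pi\Sigma&=2\int U\bar wDw\,dx+2\int U^2|w|^2dx+2N\int\frac{|w|^2}{(x-i)^2}\,dx\\
&=\frac{15\pi N}2+\|v\|^2-\frac{\pi N}2.
\end{align*}
After $\|u_\eta\|^2$ is added, the multiples of $\|v\|^2$ cancel, and
\[
\Delta_N(u_\eta)\le7\pi N\eta^2+O(\eta^3). \tag{B4}
\]
For small $\eta$, the function $u_\eta$ satisfies the hypothesis of Theorem~1(b). Comparison of (B2) with (B4) proves the assertion about Theorem~1.

{\it The flow.} We use Theorems 1.1 and 2.1 of Ref.~11, which apply to real rational data $u_0\in L^2$ with $xu_0\in L^2$. They state that, as $t\to\infty$, the solution of (1.1) is the sum of the finitely many single solitons $U_{b_j,y_j+2b_jt}$, a solution of the linear equation $u_t+Hu_{xx}=0$, and an error which tends to zero in $H^1$.

Let $u(t)$ be the solution with $u(0)=u_\eta$, and let $U^T$ be the sum of its first $N$ single solitons at time $T$. By (2.8), $U^T\in\U_N$. The terms of the decomposition are asymptotically orthogonal, and the $j$th soliton has squared norm $4\pi b_j$. Hence
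\[
\|u(T)-U^T\|^2\to\Delta_N(u_\eta)\qquad(T\to\infty).
\]
By (2.11), $4\pi b_N(U^T)=\Delta_{N-1}(U^T)$ is close to $\Delta_{N-1}(U)>0$ when $\eta$ is small and $T$ is large. So the solution $u(T+\cdot)$ satisfies the hypotheses of both parts of Theorem~2 with $U^0=U^T$. At time $-T$ this solution equals $u_\eta$, whose distance to $\U_N$ is given by (B2). Letting $T\to\infty$ and then $\eta\to0$, we conclude from (B4) that the constants in (1.9) and (1.10) are at least $(3N/7)^{1/2}$. \qed

\head{REFERENCES}
\begin{enumerate}
\item Y. Matsuno, {\it The Lyapunov stability of the $N$-soliton solutions in the Lax hierarchy of the Benjamin-Ono equation}, J. Math. Phys. {\bf 47}, 103505 (2006).
\item R. Killip, T. Laurens and M. Vi\c{s}an, Invent. Math. {\bf 236}, 999 (2024).
\item D.P. Bennett, R.W. Brown, S.E. Stansfield, J.D. Stroughair and J.L. Bona, Math. Proc. Camb. Phil. Soc. {\bf 94}, 351 (1983).
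\item A. Neves and O. Lopes, Comm. Math. Phys. {\bf 262}, 757 (2006).
\item J. Maddocks and R. Sachs, Comm. Pure Appl. Math. {\bf 46}, 867 (1993).
\item Y. Lan and Z. Wang, {\it Stability of multi-solitons for the Benjamin-Ono equation}, arXiv:2302.14205.
\item C.E. Kenig and Y. Martel, Rev. Mat. Iberoam. {\bf 25}, 909 (2009).
\item S. Gustafson, H. Takaoka and T.-P. Tsai, J. Math. Phys. {\bf 50}, 013101 (2009).
\item R. Badreddine, R. Killip and M. Vi\c{s}an, {\it Orbital stability of Benjamin-Ono multisolitons}, arXiv:2509.14153.
\item R. Badreddine, R. Killip and M. Vi\c{s}an, {\it Asymptotic stability of Benjamin-Ono multisolitons in $L^2(\R)$}, arXiv:2606.12951.
\item L. Gassot, P. G\'erard and P.D. Miller, {\it A proof of the soliton resolution conjecture for the Benjamin-Ono equation}, arXiv:2601.10488.
\item L. Gassot and P. G\'erard, {\it Infinite-order multisoliton solutions to the Benjamin-Ono equation and soliton resolution}, arXiv:2603.15419.
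\item H.-Y. Pan and S.-F. Tian, {\it Soliton resolution conjecture for the Benjamin-Ono equation in the sharp well-posedness space}, arXiv:2605.25327.
\item R.L. Frank and L. Read, {\it Direct and inverse scattering for the Benjamin-Ono equation}, arXiv:2612.41256.
\item A. Contreras and D.E. Pelinovsky, {\it Stability of multi-solitons in the cubic NLS equation}, arXiv:1307.2975.
\item H. Koch and D. Tataru, {\it Multisolitons for the cubic NLS in 1-d and their stability}, arXiv:2008.13352.
\item A.S. Fokas and M.J. Ablowitz, Stud. Appl. Math. {\bf 68}, 1 (1983).
\item Y. Wu, SIAM J. Math. Anal. {\bf 48}, 1348 (2016).
\item R. Sun, Comm. Math. Phys. {\bf 383}, 1051 (2021).
\item P. G\'erard and J. He, {\it An explicit formula for the Benjamin-Ono hierarchy with applications to traveling waves and zero-dispersion limits}, arXiv:2604.20464.
\end{enumerate}

\end{document}
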